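# Stability conditions and the Jordan–Hölder property for rational surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Jordan–Hölder property for semiorthogonal decompositions fails on a rational surface, even if every factor is required to carry a Bridgeland stability condition. The surface is the plane blown up in ten general points. We construct a stability condition on the orthogonal complement of the structure sheaf and the canonical bundle, and show that this complement has no full exceptional collection. The resulting decomposition and a full exceptional collection are both limits of paths in the geometric component of the space of stability conditions.

## 1 Introduction

A semiorthogonal decomposition
$$\mathcal D=\langle \mathcal D_1,\dots,\mathcal D_n\rangle,\qquad \operatorname{Hom}(\mathcal D_k,\mathcal D_j)=0\quad (k>j),$$
cuts a triangulated category into simpler pieces. The *Jordan–Hölder property* says that the factors of a decomposition which cannot be refined depend only on $\mathcal D$. It fails in general. Halpern-Leistner [HL] proposed to consider only the decompositions which come from stability conditions, and this raises the question whether the property holds for them. In this paper we answer the question negatively for smooth projective surfaces.

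### 1.1 Polarizable decompositions

A decomposition into non-zero factors is *polarizable* if each factor admits a stability condition in the sense of Bridgeland [Br1]. We call it *maximal* if, in addition, no factor has a polarizable decomposition of length at least two.

The first counterexamples to the unrestricted Jordan–Hölder property were found by Böhning, Graf von Bothmer and Sosna [BBS] on the classical Godeaux surface, and by Kuznetsov [Ku] on a rational threefold. Krah [Kr] later found a phantom on the plane blown up in ten general points. The two examples on surfaces involve a factor with finite Grothendieck group. Such a factor has no stability condition, so these examples do not bear on polarizable decompositions.

Haiden and Wu [HW] showed that the property also fails for polarizable decompositions. Their examples are Fukaya categories of marked surfaces, and varieties whose derived categories contain such categories. On a smooth projective curve the property holds: the derived category is indecomposable in positive genus [Ok], and a non-trivial decomposition for $\mathbb P^1$ is an exceptional pair. To our knowledge, the case of smooth projective surfaces was open.

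### 1.2 Viewpoint from the noncommutative minimal model program

In [HL] and [HJR], polarizable decompositions arise as limits of *quasi-convergent paths* of stability conditions. Along such a path the phases of the stable objects separate into clusters, and each cluster generates a factor. See [Ka] for the blow-up of a surface.

From this viewpoint one may hope for a weaker statement, namely uniqueness among the decompositions reached from the component which contains the geometric stability conditions. Our example excludes this too. We make no claim about the particular paths which [HL] attaches to quantum cohomology.

We say that a stability condition is *split along* $\langle\mathcal D_1,\dots,\mathcal D_n\rangle$ if every stable object belongs to one of the $\mathcal D_j$. By Lemma 2.3 below, the decomposition is then polarizable, and it is the limit of a quasi-convergent path starting at the given stability condition.

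### 1.3 The main results

Let $X$ be the blow-up of $\mathbb P^2_{\mathbb C}$ in ten distinct points. We assume the following, which holds for general points by Lemma 3.1.

- Any nine of the points lie on a smooth cubic, and $H^0(X,-2K_X)=0$.

Then $(\mathcal O_X,\omega_X)$ is an exceptional pair. We put
$$\mathcal B:=\{E\in D^b(X)\mid \operatorname{Hom}^*(\mathcal O_X,E)=\operatorname{Hom}^*(\omega_X,E)=0\},$$
so that
$$D^b(X)=\langle\mathcal B,\mathcal O_X,\omega_X\rangle. \tag{1}$$
Let $\operatorname{Stab}^\dagger(X)$ be the connected component containing the geometric stability conditions.

**Theorem 1.1.** *The component $\operatorname{Stab}^\dagger(X)$ contains a stability condition split along (1), and another one split along a full exceptional collection. In particular, $\mathcal B$ admits a stability condition with the support property on its whole Grothendieck group.*

Comparing the two decompositions gives the following.

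**Theorem 1.2.** *The category $\mathcal B$ has no full exceptional collection. The category $D^b(X)$ has a maximal polarizable decomposition of length $13$ and another one of length at most $12$. The two decompositions in Theorem 1.1 have no common refinement, even after mutations.*

The proof uses an ample divisor orthogonal to $K_X$. For this polarization there is a complex line of central charges on which $\mathcal O_X$ and $\omega_X$ become massless at the same point. We approach this point and then wind around it four times. At the end, every stable object other than the shifts of $\mathcal O_X$ and $\omega_X$ lies in $\mathcal B$.

Moving around a locus of massless objects is familiar from K3 surfaces [Br2], and was studied in general by Broomhead, Pauksztello, Ploog and Woolf [BPPW]. The use of Serre duality to improve the Bogomolov inequality goes back to Drézet and Le Potier [DL], and was applied to stability conditions on $\mathbb P^2$ in [Li].

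## 2 Generalities

We work over $\mathbb C$. In this section $\mathcal D$ is an admissible subcategory of the bounded derived category of a smooth projective variety, and $K(\mathcal D)$ is free of finite rank. We fix a norm on $K(\mathcal D)_{\mathbb R}$.

### 2.1 Stability conditions

A stability condition $\sigma=(Z,\mathcal P)$ consists of a central charge $Z\colon K(\mathcal D)\to\mathbb C$ and a compatible slicing $\mathcal P$, as in [Br1]. We always require the *support property*: there is a constant $C$ with $\|[E]\|\le C|Z(E)|$ for every semistable $E$.

Each non-zero object $E$ then has a finite filtration by stable objects of non-increasing phases, called its *stable factors*. We write $\phi^+_\sigma(E)$ for the largest of their phases, and $m_\sigma(E)$ for the sum of the absolute values of their central charges. The distance between two slicings is
$$\operatorname{dist}(\mathcal P,\mathcal Q)=\inf\{\epsilon\mid \mathcal Q(\phi)\subset\mathcal P([\phi-\epsilon,\phi+\epsilon])\text{ for all }\phi\}.$$
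It is a generalized metric [Br1, Section 6]. We use the following results.

**Theorem 2.1** ([Br1, Sections 6–8], [Br2, Section 4], [BM, Appendix B]).

*(i) The map $\operatorname{Stab}(\mathcal D)\to\operatorname{Hom}(K(\mathcal D),\mathbb C)$ is a local homeomorphism.*

*(ii) Two stability conditions with the same central charge coincide if their slicings have distance less than $1$.*

*(iii) If $\sigma$ and $\tau$ lie in one connected component, then $m_\tau\le C\,m_\sigma$ for some constant $C$.*

*(iv) Let $\sigma=(Z,\mathcal P)$, and let $W\colon K(\mathcal D)\to\mathbb C$ satisfy*
$$|W(E)-Z(E)|<\sin(\pi/10)\,|Z(E)|$$
*for every $\sigma$-semistable $E$. Then there is a stability condition $(W,\mathcal Q)$ with $\operatorname{dist}(\mathcal P,\mathcal Q)\le 1/10$.*

**Remark 2.2.** Consider a family $(Z_s,\mathcal P_s)$ of stability conditions in which $Z_s$ is continuous. Suppose that every $s_0$ has a neighborhood on which $\operatorname{dist}(\mathcal P_s,\mathcal P_{s_0})\le1/2$. Then the family is continuous. Indeed, by (ii) it agrees near $s_0$ with the local lift of $Z_s$ given by (i).

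### 2.2 Split stability conditions and factors of rank one

The two lemmas below are proved in Section 6. The first is a form of the gluing construction of Collins and Polishchuk [CP]; compare [HJR].

**Lemma 2.3.** *Let $\sigma$ be split along $\mathcal D=\langle\mathcal D_1,\dots,\mathcal D_n\rangle$.*

*(i) It restricts to a stability condition on each $\mathcal D_j$.*

*(ii) There is a path $\sigma(s)$, $s\ge0$, with $\sigma(0)=\sigma$, along which the semistable objects of $\mathcal D_j$ remain semistable, keep their masses, and have their phases raised by $js$.*

For a given object and $s\gg0$, the Harder–Narasimhan filtration for $\sigma(s)$ is the semiorthogonal filtration, refined by the Harder–Narasimhan filtrations in the $\mathcal D_j$. Thus the path is quasi-convergent, and its limit is the given decomposition.

A statement of the next kind appears in [HL] under a boundedness assumption.

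**Lemma 2.4.** *If $K(\mathcal D)\cong\mathbb Z$ and $\mathcal D$ admits a stability condition, then $\mathcal D$ is generated by an exceptional object.*

## 3 Geometry on the blow-up in ten points

Let $l$ be the pull-back of a line, and let $e_1,\dots,e_{10}$ be the exceptional curves. We write $K=K_X=-3l+\sum e_j$, so that $K^2=-1$. The group $K(X)\cong\mathbb Z^{13}$ coincides with the numerical Grothendieck group. The notation $D^{\le k}$, $D^{\ge k}$ refers to the standard t-structure. The two lemmas in this section are proved in Section 6.

### 3.1 A polarization orthogonal to the canonical class

We put
$$\Theta:=10\,l-3\sum_{j=1}^{10}e_j,\qquad \Theta^2=10,\qquad \Theta\cdot K=0.$$

**Lemma 3.1.** *(i) The assumption of Subsection 1.3 holds for general points.*

*(ii) The divisor $\Theta$ is ample.*

*(iii) We have $\operatorname{Hom}^*(\omega_X,\mathcal O_X)=0$ and $\operatorname{Hom}^*(\mathcal O_X,\omega_X)=\mathbb C[-2]$.*

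Since line bundles on $X$ are exceptional, (iii) gives the decomposition (1). It also gives
$$\operatorname{Ext}^1(L,L')=0\qquad\text{for }L,L'\in\{\mathcal O_X,\omega_X\}. \tag{2}$$

### 3.2 Slope stable sheaves

For $E\in D^b(X)$, let $r(E)$ be its rank, and put
$$d(E):=\Theta\cdot c_1(E),\qquad a(E):=r(E)-\chi(E)=-\operatorname{ch}_2(E)+\tfrac12K\cdot c_1(E).$$
Both $d$ and $a$ vanish on $\mathcal O_X$ and $\omega_X$. Slope stability will always refer to $\mu=d/r$. We define a quadratic form by
$$q:=d^2+ra-\tfrac14r^2 .$$

**Lemma 3.2.** *(i) If $V$ is a $\mu$-semistable torsion free sheaf with $d(V)\neq0$, then $q(V)\ge0$.*

*(ii) If $V$ is a $\mu$-stable vector bundle with $d(V)=0$, different from $\mathcal O_X$ and $\omega_X$, then $a(V)\ge r(V)$.*

### 3.3 The geometric component

Let $\mathcal T$ consist of the sheaves whose torsion free part has only positive Harder–Narasimhan slopes. Let $\mathcal F$ consist of the torsion free sheaves with only non-positive Harder–Narasimhan slopes. We consider the tilted heart and the central charges
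$$\mathcal A:=\langle\mathcal F[1],\mathcal T\rangle,\qquad Z_z:=a+zr+i\,d\quad(z\in\mathbb C).$$
Note that $Z_z(\mathcal O_X)=Z_z(\omega_X)=z$.

A stability condition is *geometric* if the skyscraper sheaves $\mathcal O_x$ are all stable of the same phase.

**Theorem 3.3.** *(i)* ([Br2], [AB]; see [MS, Section 6].) *The heart $\mathcal A$ is noetherian, and $\sigma_1:=(Z_1,\mathcal A)$ is a geometric stability condition.*

*(ii)* ([De].) *The geometric stability conditions on a smooth projective surface form a connected set.*

To see that (i) is the usual construction, observe that
$$-\int_X e^{-K/2-is\Theta}\operatorname{ch}=a+\left(\tfrac18+5s^2\right)r+i\,s\,d .$$
We take $s=\sqrt{7/40}$ and rescale the imaginary part. By (ii), the component $\operatorname{Stab}^\dagger(X)$ is well defined.

Choose the norm on $K(X)_{\mathbb R}$ so that $\|v\|\ge\max(1,|r(v)|)$ for every non-zero $v\in K(X)$. We measure the size of an object by
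$$h(E):=\|[E]\|+\sum_{L\in\{\mathcal O_X,\omega_X\}}\big(\dim\operatorname{Hom}^*(L,E)+\dim\operatorname{Hom}^*(E,L)\big).$$
The function $h$ is invariant under shifts and subadditive on triangles.

**Proposition 3.4.** *(i) Some point of $\operatorname{Stab}^\dagger(X)$ is split along a full exceptional collection.*

*(ii) There is a constant $C_0$ with $h(E)\le C_0\,m_{\sigma_1}(E)$ for all $E$.*

*Proof.* The line bundles
$$\mathcal O_X,\ \mathcal O_X(e_1),\dots,\mathcal O_X(e_{10}),\ \mathcal O_X(l),\ \mathcal O_X(2l)$$
form a full strong exceptional collection (see [Or], [Ki]). Let $T$ be their sum, and let $\mathcal H\cong\operatorname{mod}\operatorname{End}(T)$ be the corresponding heart. Its simple objects can be ordered into a full exceptional collection $S_1,\dots,S_{13}$. Any choice of the numbers $Z(S_j)$ in the upper half plane defines a stability condition with heart $\mathcal H$, and these stability conditions form a connected set [Br3].

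Under $\operatorname{Hom}(T,-)$, the sheaf $\mathcal O_x$ becomes a module with a one-dimensional space at each vertex. For every summand $L$ of $T$, the bundle $L^{-1}(2l)$ is globally generated. Hence this module is generated at the vertex of $\mathcal O_X(2l)$, and its proper submodules vanish at that vertex. Give the simple object at that vertex the charge $-1+i$, and the other simple objects the charge $i$. Then all the $\mathcal O_x$ are stable of the same phase. So the connected set above lies in $\operatorname{Stab}^\dagger(X)$.

Now choose $\tau$ in this set with $\phi(S_1)<\dots<\phi(S_{13})$. We have $\operatorname{Ext}^1(S_k,S_j)=0$ for $k\ge j$, so every module has a composition series with non-increasing phases. Thus the $\tau$-stable objects are the shifts of the $S_j$, which proves (i).

Since there are finitely many $S_j$, the subadditivity of $h$ gives $h\le C\,m_\tau$ for some $C$. Now (ii) follows from Theorem 2.1 (iii). $\square$

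## 4 Stability conditions around the point $z=0$

In this section we prove Theorem 1.1. We call the shifts of $\mathcal O_X$ and $\omega_X$ *light* objects. A stable object which is not light is called *heavy*.

### 4.1 Approaching along the real axis

Let $\mathcal A_0\subset\mathcal A$ be the Serre subcategory of objects with $d=0$. If $E\in\mathcal A_0$, then $H^0(E)$ has finite length, and $H^{-1}(E)$ is zero or $\mu$-semistable of slope zero. Passing to $\mu$-stable factors and their double duals, we see that $E$ is a finite extension of objects
$$\mathcal O_x,\qquad V[1]\quad(V\text{ a }\mu\text{-stable bundle with }d(V)=0). \tag{3}$$

Let $t>0$. We have $Z_t(\mathcal O_x)=-1$ and $Z_t(V[1])=-a(V)-t\,r(V)$, and the latter is negative by Lemma 3.2 (ii). So $Z_t$ is a stability function on $\mathcal A$. The heart is noetherian and $d$ is integer valued, so Harder–Narasimhan filtrations exist [BM, Proposition B.2]. We put $\sigma_t:=(Z_t,\mathcal A)$; its support property is checked below.

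Semistable objects have finite filtrations by stable ones. For phases in $(0,1)$ this follows from the integrality of $d$. For phase one it follows because $|Z_t|$ is bounded below on the objects (3).

Every stable object of phase one occurs in (3). On these objects $a\le0$, with equality only for $\mathcal O_X[1]$ and $\omega_X[1]$. Both of these have rank $-1$, so they are simple in $\mathcal A_0$. Thus $\mathcal O_X$ and $\omega_X$ are $\sigma_t$-stable of phase zero.

For $E\in\mathcal A$ with $d(E)>0$, we put
$$\nu_t(E):=-\frac{a(E)+t\,r(E)}{d(E)},\qquad u(E):=\frac{r(E)}{d(E)}.$$
Then $|Z_t|=d\sqrt{1+\nu_t^2}$, and the phase of $Z_t$ is $\frac12+\frac1\pi\arctan\nu_t$. A direct substitution gives
$$q(E)\ge0\iff\left(t+\tfrac14\right)u(E)^2+\nu_t(E)\,u(E)\le1. \tag{4}$$

Suppose that $E$ has no non-zero subobject in $\mathcal A_0$. This is the case if $E$ is semistable for some $t$. Then all its Harder–Narasimhan factors, for every $t$, have $d>0$. Let $\nu_t^+(E)$ and $\nu_t^-(E)$ be the largest and smallest of their slopes.

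The function $\nu^+_t(E)$ is the maximum of the affine functions $\nu_t(F)$ over the non-zero subobjects $F$. Hence it is convex and finite on $t>0$. Dually, $\nu_t^-(E)$ is concave and finite. In particular both are locally Lipschitz in $t$.

The following lemma is proved in Section 6.

**Lemma 4.1.** *If $E\in\mathcal A$ has $d(E)>0$ and is $\sigma_t$-semistable for some $t>0$, then $q(E)\ge0$.*

**Proposition 4.2.** *The $\sigma_t$ for $0<t\le1$ form a path in $\operatorname{Stab}^\dagger(X)$. There is a constant $C$, independent of $t$, such that*
$$h(E)\le C\,|Z_t(E)|$$
*for every heavy $\sigma_t$-stable object $E$.*

*Proof.* By Lemma 4.1 and (4), a $\sigma_s$-semistable object with $d>0$ satisfies $u^2/4\le1+|\nu_s||u|$. Hence
$$|u|\le4\sqrt{1+\nu_s^2}.$$

Let $E\in\mathcal A$ be $\sigma_t$-semistable with $d(E)>0$, and let $g(s)$ be either of the functions $\nu_s^\pm(E)$. Where $g$ is differentiable, we have $g'(s)=-u(F)$ for the corresponding extreme Harder–Narasimhan factor $F$. So $|g'|\le4\sqrt{1+g^2}$ almost everywhere. It follows that $\log\sqrt{1+g^2}$ and $\arctan g$ are both $4$-Lipschitz.

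Since $g(t)=\nu_t(E)$, the first of these facts gives
$$m_{\sigma_1}(E)\le d(E)\max_\pm\sqrt{1+\nu_1^\pm(E)^2}\le e^4\,|Z_t(E)|.$$
If instead $E$ is heavy of phase one, then $m_{\sigma_1}(E)=|Z_1(E)|\le2|Z_t(E)|$ by Lemma 3.2 (ii). The required bound now follows from Proposition 3.4 (ii). There are only two light objects up to shift, so each $\sigma_t$ has the support property.

The objects of $\mathcal A_0$ have phase one for every $t$. Together with the Lipschitz bound for $\arctan g$, this shows that the slicings of $\sigma_s$ and $\sigma_t$ have distance at most $\frac4\pi|s-t|$. By Remark 2.2 the $\sigma_t$ form a path, and it ends at $\sigma_1\in\operatorname{Stab}^\dagger(X)$. $\square$

### 4.2 Counting light factors

**Lemma 4.3.** *Let $\sigma$ be a stability condition for which $\mathcal O_X$ and $\omega_X$ are stable of the same phase. Let $G$ be an object whose phases lie in an interval $I$ of length less than one. Suppose that every light object $L$ with phase in $I$ satisfies*
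$$\operatorname{Hom}(L,G)=0\quad\text{or}\quad\operatorname{Hom}(G,L)=0.$$
*Let $A_1,\dots,A_k$ be the heavy stable factors of $G$, listed with multiplicity. Then*
$$h(G)\le C_1\sum_jh(A_j),\qquad C_1:=1+h(\mathcal O_X)+h(\omega_X).$$

*Proof.* The light objects with phase in $I$, if there are any, are $\mathcal O_X[n]$ and $\omega_X[n]$ for a single $n$. Let $L$ be one of them, and let $n_L$ be its multiplicity among the stable factors of $G$.

All the objects involved lie in one heart. On short exact sequences in this heart, the function $\dim\operatorname{Hom}(L,-)-\dim\operatorname{Ext}^1(L,-)$ is superadditive. Using (2), we obtain
$$\dim\operatorname{Hom}(L,G)\ge n_L-\sum_j\dim\operatorname{Ext}^1(L,A_j).$$
In the same way,
$$\dim\operatorname{Hom}(G,L)\ge n_L-\sum_j\dim\operatorname{Ext}^1(A_j,L).$$
One of the left hand sides is zero, so $n_L\le\sum_jh(A_j)$. The lemma follows from the subadditivity of $h$. $\square$

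### 4.3 Winding around the origin

**Definition 4.4.** Let $\psi\in\mathbb R$. A *ray of angle $\psi$* is a continuous family $\rho_\epsilon\in\operatorname{Stab}^\dagger(X)$, defined for all sufficiently small $\epsilon>0$, which has central charges $Z_{\epsilon\exp(i\pi\psi)}$ and satisfies the following.

- (a) The objects $\mathcal O_X$ and $\omega_X$ are $\rho_\epsilon$-stable of phase $\psi$.
- (b) There is a constant $C$, independent of $\epsilon$, with $h(E)\le C\,m_{\rho_\epsilon}(E)$ for every heavy $\rho_\epsilon$-stable $E$.
- (c) There are numbers $\eta(\epsilon)$, tending to zero with $\epsilon$, such that $\phi^+_{\rho_\epsilon}(F)\le1+\eta(\epsilon)$ for every non-zero $F\in\mathcal B\cap D^{\ge0}$.

By Subsection 4.1, the family $\sigma_\epsilon$ is a ray of angle zero. Condition (c) holds with $\eta=0$, because every sheaf is an extension of an object of $\mathcal A[-1]$ by an object of $\mathcal A$.

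**Proposition 4.5.** *If there is a ray of angle $\psi$, then there is a ray of angle $\psi+1/20$.*

*Proof.* Let $\rho_\epsilon$, $C$ and $\eta$ be as in Definition 4.4, and assume $\epsilon<1/(4C)$. The argument has four steps.

**Step 1.** *Construction of the new family.*

Write $\rho=\rho_\epsilon=(Z,\mathcal P)$. Every $\rho$-stable object $E$ satisfies $\epsilon|r(E)|\le|Z(E)|$. This is an equality for light objects, and it follows from (b) for heavy ones.

For $0\le s\le1/20$, put $W_s:=Z_{\epsilon\exp(i\pi(\psi+s))}$. Summing over stable factors, we get
$$|W_s(E)-Z(E)|\le\frac{\pi}{20}\,\epsilon\,|r(E)|\le\frac\pi{20}\,|Z(E)| \tag{5}$$
for every $\rho$-semistable $E$. Since $\pi/20<\sin(\pi/10)$, Theorem 2.1 (iv) gives a stability condition with central charge $W_s$ whose slicing is within $1/10$ of $\mathcal P$.

By Remark 2.2, this stability condition depends continuously on $(\epsilon,s)$. It equals $\rho$ for $s=0$, so it lies in $\operatorname{Stab}^\dagger(X)$. Let $\rho'=\rho'_\epsilon=(W,\mathcal Q)$ be its value at $s=1/20$.

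Let $E\in\mathcal Q(\phi)$. Each $\rho$-stable factor $A$ of $E$ has phase within $1/10$ of $\phi$. By (5),
$$\operatorname{Re}\big(e^{-i\pi\phi}W(A)\big)\ge\left(\cos\frac\pi{10}-\frac\pi{20}\right)|Z(A)|\ge\frac12|Z(A)|.$$
Therefore
$$m_\rho(E)\le2\,|W(E)|\qquad\text{for every }\rho'\text{-semistable }E. \tag{6}$$

**Step 2.** *The family $\rho'_\epsilon$ satisfies (a).*

Let $L$ be $\mathcal O_X$ or $\omega_X$. Its $\rho'$-phases are within $1/10$ of $\psi$, so
$$m_{\rho'}(L)\le\frac{|W(L)|}{\cos(\pi/10)}\le2\epsilon .$$
Let $E$ be a $\rho'$-stable factor of $L$. By (6) we have $m_\rho(E)\le4\epsilon<1/C$. A heavy $\rho$-stable object has mass at least $1/C$, so all the $\rho$-stable factors of $E$ are light. Their $\rho$-phases are within $1/5$ of $\psi$, so each of them is $\mathcal O_X$ or $\omega_X$, without shift. Hence $r(E)\ge1$.

Since $r(L)=1$, the object $L$ has only one $\rho'$-stable factor, and so it is $\rho'$-stable. Its phase is congruent to $\psi+1/20$ modulo $2$ and lies within $1/10$ of $\psi$. Thus it equals $\psi+1/20$.

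**Step 3.** *The family $\rho'_\epsilon$ satisfies (b).*

Let $E$ be a heavy $\rho'$-stable object, and let $L$ be a light object. By Step 2 these are non-isomorphic $\rho'$-stable objects, so one of $\operatorname{Hom}(L,E)$ and $\operatorname{Hom}(E,L)$ vanishes. The $\rho$-phases of $E$ lie in an interval of length $1/5$. Applying Lemma 4.3 to $\rho$, and then using (b) and (6), we get
$$h(E)\le C_1C\,m_\rho(E)\le C'\,|W(E)|,\qquad C':=2C_1C.$$

**Step 4.** *The family $\rho'_\epsilon$ satisfies (c).*

Put $\theta:=1+\eta(\epsilon)$ and $\kappa:=C_1C'\epsilon$, and take $\epsilon$ so small that $\kappa<1/10$. It is enough to prove $\phi^+_{\rho'}(F)\le\theta+\kappa$ for every non-zero $F\in\mathcal B\cap D^{\ge0}$. Take the triangle
$$G\longrightarrow F\longrightarrow F',\qquad G\in\mathcal Q(>\theta+\kappa),\quad F'\in\mathcal Q(\le\theta+\kappa),$$
and suppose that $G\ne0$.

Since $F\in\mathcal P(\le\theta)$, the $\rho'$-phases of $G$ lie in $I:=(\theta+\kappa,\theta+1/10]$. Both $F$ and $F'[-1]$ lie in $\mathcal P(\le\theta)$, and hence so does $G$. So the $\rho$-phases of $G$ lie in $(\theta-1/10,\theta]$. It follows that
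$$\operatorname{Im}\big(e^{-i\pi\theta}Z(G)\big)\le0,\qquad \operatorname{Im}\big(e^{-i\pi\theta}W(G)\big)\ge\sin(\pi\kappa)\,m_{\rho'}(G).$$
As $\sin(\pi\kappa)\ge2\kappa$, we obtain
$$2\kappa\,m_{\rho'}(G)\le|W(G)-Z(G)|\le\epsilon\,|r(G)|\le\epsilon\,h(G). \tag{7}$$

Let $L$ be a light object with $\rho'$-phase in $I$. Then $\operatorname{Hom}(L,F'[-1])=0$. Also $\operatorname{Hom}(L,F)=0$, because $F\in\mathcal B$. Hence $\operatorname{Hom}(L,G)=0$. Lemma 4.3 for $\rho'$ and Step 3 now give
$$\epsilon\,h(G)\le\epsilon\,C_1C'\,m_{\rho'}(G)=\kappa\,m_{\rho'}(G).$$
This contradicts (7). $\square$

### 4.4 Proof of Theorem 1.1

The assertion about exceptional collections is Proposition 3.4 (i).

Applying Proposition 4.5 repeatedly, we obtain a ray of angle $8$. Let $\sigma$ be a member of it with $\eta(\epsilon)<1$. By (c),
$$\phi_\sigma^+(F)<0\qquad\text{for every non-zero }F\in\mathcal B\cap D^{\ge2}. \tag{8}$$
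We show that $\sigma$ is split along (1). The last assertion of the theorem then follows from Lemma 2.3 (i).

Put $\mathcal N:=\langle\mathcal O_X,\omega_X\rangle$. By Lemma 3.1 (iii), the direct sums of copies of $\mathcal O_X$ and $\omega_X$ are closed under kernels, cokernels and extensions in $\operatorname{Coh}(X)$. Hence the cohomology sheaves of any object of $\mathcal N$ are such sums. By (a), the filtration by cohomology sheaves is then the Harder–Narasimhan filtration. Therefore the stable objects lying in $\mathcal N$ are light.

It remains to show that every stable object $E$ lies in $\mathcal N$ or in $\mathcal B$. After a shift, we may assume that its phase is in $(0,1]$. Let $p\colon D^b(X)\to\mathcal B$ be the left adjoint of the inclusion, and consider the triangle
$$E_{\mathcal N}\longrightarrow E\longrightarrow pE\longrightarrow E_{\mathcal N}[1],\qquad E_{\mathcal N}\in\mathcal N. \tag{9}$$

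The functor $p$ is the composition of two left mutations
$$F\longmapsto\operatorname{Cone}\big(\mathbf R\!\operatorname{Hom}(L,F)\otimes L\to F\big)$$
through line bundles on a surface. Each of them sends $D^{[j,k]}$ into $D^{[j-1,k+1]}$. So $p$ sends $D^{[j,k]}$ into $D^{[j-2,k+2]}$. Applying $p$ to a truncation triangle of $pE$, we get
$$p(\tau_{\le3}\,pE)\longrightarrow pE\longrightarrow F,\qquad F:=p(\tau_{\ge4}\,pE)\in\mathcal B\cap D^{\ge2}.$$
By (8), $\operatorname{Hom}(pE,F)=\operatorname{Hom}(E,F)=0$. Hence $pE$ is a direct summand of $p(\tau_{\le3}\,pE)$, and so
$$pE\in D^{\le5}.$$

On the other hand, let $L\in\{\mathcal O_X,\omega_X\}$. Since $L$ has phase $8$,
$$\operatorname{Hom}(L,E_{\mathcal N}[k])=\operatorname{Hom}(L,E[k])=0\qquad(k\le6).$$
If $E_{\mathcal N}\neq0$, its lowest cohomology sheaf receives a non-zero map from one of these $L$. Therefore $E_{\mathcal N}\in D^{\ge7}$, that is, $E_{\mathcal N}[1]\in D^{\ge6}$.

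Thus the last morphism in (9) vanishes, and $E\cong E_{\mathcal N}\oplus pE$. A stable object is indecomposable, so $E$ lies in $\mathcal N$ or in $\mathcal B$. $\square$

## 5 Maximal polarizable decompositions

### 5.1 The Euler form on $\mathcal B$

**Proposition 5.1.** *The Euler form on $K(\mathcal B)$ is symmetric and is not positive definite. In particular, $\mathcal B$ has no full exceptional collection.*

*Proof.* The subgroup $K(\mathcal B)\subset K(X)$ is defined by the equations $\chi(\mathcal O_X,v)=\chi(\omega_X,v)=0$. The Riemann–Roch theorem gives
$$\chi(\omega_X,v)=\chi(\mathcal O_X,v)-K\cdot c_1(v)+K^2\,r(v).$$
So $K\cdot c_1(v)=-r(v)$ on $K(\mathcal B)$. For $v,w\in K(\mathcal B)$ it follows that
$$\chi(v,w)-\chi(w,v)=K\cdot\big(r(w)\,c_1(v)-r(v)\,c_1(w)\big)=0.$$

Let $v$ be the class with $r(v)=0$, $c_1(v)=\Theta$ and $\chi(\mathcal O_X,v)=0$. It lies in $K(\mathcal B)$ because $K\cdot\Theta=0$, and
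$$\chi(v,v)=-\Theta^2=-10.$$

A full exceptional collection in $\mathcal B$ would give a basis of $K(\mathcal B)$ with a unitriangular Gram matrix. By symmetry this matrix would be the identity, which is incompatible with $\chi(v,v)<0$. $\square$

### 5.2 Proof of Theorem 1.2

The Grothendieck group of a factor of a polarizable decomposition is a non-zero direct summand of $K(X)\cong\mathbb Z^{13}$. So a polarizable decomposition has length at most $13$, and it has a maximal refinement. A full exceptional collection gives a maximal one of length $13$.

By Theorem 1.1, the decomposition (1) is polarizable. Take a maximal refinement of it. If its length were $13$, every factor would have Grothendieck group $\mathbb Z$. By Lemma 2.4 the category $\mathcal B$ would then have a full exceptional collection, contrary to Proposition 5.1. Hence the length is at most $12$.

Mutations preserve the factors up to equivalence, and a factor generated by an exceptional object cannot be refined. So a common refinement after mutations would again give a full exceptional collection in $\mathcal B$. $\square$

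**Corollary 5.2.** *The Jordan–Hölder property for polarizable decompositions fails for every surface obtained from $X$ by successive blow-ups of points, and for $X\times\mathbb P^n$ for every $n$. Thus it fails for a rational variety in each dimension at least two.*

*Proof.* By [Or], the derived category of such a variety has a decomposition into one copy of $D^b(X)$ and exceptional objects. Refine this copy in the two ways given by Theorem 1.2. $\square$

**Remark 5.3.** We do not know whether (1) is itself maximal.

## 6 Some technical lemmas

### 6.1 Proof of Lemma 2.3

Let $\mathrm{pr}_j\colon\mathcal D\to\mathcal D_j$ be the projection functors. Apply $\mathrm{pr}_j$ to a filtration of an object $E$ by stable objects of non-increasing phases. This keeps the factors lying in $\mathcal D_j$ and kills the others. Hence the stable factors of $\mathrm{pr}_jE$ are exactly the stable factors of $E$ which lie in $\mathcal D_j$. In particular, the stable factors of an object of $\mathcal D_j$ all lie in $\mathcal D_j$. This proves (i).

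For (ii), let $A\in\mathcal D_j$ and $A'\in\mathcal D_k$ be stable, with $j<k$ and $\phi(A')<\phi(A)$. We claim that
$$\operatorname{Hom}(A,A')=\operatorname{Hom}(A,A'[1])=0. \tag{10}$$
The first vanishing is clear. For the second, take a triangle $A'\to E\to A$. By the first paragraph, the stable factors of $E$ are $A$ and $A'$. Its Harder–Narasimhan filtration therefore gives a map $A\to E$ which becomes an isomorphism under $\mathrm{pr}_j$. The composition $A\to E\to A$ is then invertible, so the triangle splits.

Define $Z(s)$ to be $e^{i\pi js}Z$ on $K(\mathcal D_j)$. Give a $\sigma$-stable object $A\in\mathcal D_j$ the new phase $\phi(A)+js$. Let $\mathcal P_s(\phi)$ be the extension closure of the $\sigma$-stable objects of new phase $\phi$.

If $A\in\mathcal D_j$ has larger new phase than $A'\in\mathcal D_k$, and $j<k$, then $\phi(A')<\phi(A)$, so (10) applies. Together with semiorthogonality, this gives the Hom vanishing required of a slicing.

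To construct Harder–Narasimhan filtrations, start from the semiorthogonal filtration of an object, and refine it by the filtrations into stable objects in each $\mathcal D_j$. Then sort the factors by their new phases, exchanging adjacent factors which are in the wrong order. Each exchange moves a factor in $\mathcal D_j$ in front of a factor in $\mathcal D_k$ with $j<k$, and it is possible by (10).

Thus $\sigma(s)=(Z(s),\mathcal P_s)$ is a stability condition, with the same support constant as $\sigma$. Since $\operatorname{dist}(\mathcal P_s,\mathcal P_{s'})\le n|s-s'|$, it is continuous in $s$ by Remark 2.2. $\square$

### 6.2 Proof of Lemma 2.4

The image of the central charge is infinite cyclic. After a rotation, the heart is $\mathcal P(1)$, and it has finite length.

The category $\mathcal D$ has a classical generator $G$ by [BV]. Consider the objects whose cohomologies have only composition factors which occur in the cohomologies of $G$. They form a thick subcategory containing $G$, so the heart has finitely many simple objects. These form a basis of $K(\mathcal D)$. Hence there is exactly one simple object $S$.

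Let $E\ne0$ have its lowest and highest cohomologies in degrees $j$ and $k$. Since $S$ is a subobject of $H^j(E)$ and a quotient of $H^k(E)$, we have
$$\operatorname{Hom}(S,E[j])\ne0,\qquad\operatorname{Hom}(E,S[-k])\ne0,\qquad\operatorname{Hom}(E,E[j-k])\ne0. \tag{11}$$

The image of $S$ under the Serre functor of $\mathcal D$ has no negative self-extensions and only scalar endomorphisms. By (11) it is a shift of an object of the heart. That object has a non-zero endomorphism factoring through $S$, so it is $S$. Thus the Serre functor sends $S$ to $S[m]$ for some $m\ge0$.

The algebra $R=\operatorname{Hom}^*(S,S)$ has $R^{<0}=0$ and $R^0=\mathbb C$. Give it a strictly unital minimal $A_\infty$-structure for which $\mathcal D$ is the category of perfect $R$-modules. For degree reasons, the projection $R\to\mathbb C$ is an augmentation. Hence
$$E\longmapsto H^0\big(E\otimes^{\mathbf L}_R\mathbb C\big)$$
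is a cohomological functor of finite type on $\mathcal D$. As $\mathcal D$ is saturated [BV], this functor is $\operatorname{Hom}(P,-)$ for some $P\in\mathcal D$.

So $\operatorname{Hom}^*(P,S)$ is non-zero only in degree zero. By Serre duality, $\operatorname{Hom}^*(S,P)$ is non-zero only in degree $m$. By (11), the highest cohomology of $P$ is in degree zero and the lowest is in degree $m$. This forces $m=0$. Therefore
$$\operatorname{Hom}(S,S[k])\cong\operatorname{Hom}(S,S[-k])^\vee=0\qquad(k>0),$$
and $S$ is exceptional. $\square$

### 6.3 Proof of Lemma 3.1

(i) Nine general points lie on a smooth cubic. The vanishing of $H^0(-2K)$ is an open condition, so it suffices to give one example.

Choose distinct points $x_1,\dots,x_9$ on a smooth cubic $C$ such that the square of $\mathcal O_C(3)(-\sum x_j)$ is non-trivial. A sextic singular at these points contains $C$. The residual cubic passes through the nine points, so it equals $C$. Hence any tenth point outside $C$ gives $H^0(-2K)=0$.

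(ii) The assumption implies $H^0(-K)=0$. So the smooth cubic through all the points except the $j$-th does not pass through the $j$-th. Its strict transform $C_j$ has class $-K+e_j$ and square zero, so it is nef. Since $\sum_jC_j\sim3\Theta$, the divisor $\Theta$ is nef.

Suppose that an integral curve $\Gamma$ has $\Theta\cdot\Gamma=0$. Then $C_j\cdot\Gamma=0$ for all $j$, so every $e_j\cdot\Gamma$ equals $m:=K\cdot\Gamma$. This gives $\Gamma\sim-mK$ with $m\ge1$. By adjunction $m-m^2\ge-2$, so $m\le2$. This contradicts $H^0(-2K)=0$. Since $\Theta^2>0$, the Nakai–Moishezon criterion shows that $\Theta$ is ample.

(iii) We have $H^0(-K)=0$, $H^2(-K)=H^0(2K)^\vee=0$ and $\chi(-K)=1+K^2=0$. Hence $H^*(-K)=0$. The second formula follows from Serre duality. $\square$

### 6.4 Proof of Lemma 3.2

A non-zero map between $\mu$-stable torsion free sheaves of the same slope is injective. Its cokernel has $r=d=0$, and so has finite length because $\Theta$ is ample.

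(i) For a fixed slope $\mu$, the inequality $q\ge0$ reads $a\ge(\frac14-\mu^2)\,r$. This is preserved under extensions, so we may assume that $V$ is $\mu$-stable.

The sheaves $V$ and $V\otimes\omega_X$ have the same slope and different first Chern classes. By the remark above, $\operatorname{Hom}(V,V\otimes\omega_X)=0$. Hence $\operatorname{Ext}^2(V,V)=0$, and
$$r^2+2r\operatorname{ch}_2-c_1^2=\chi(V,V)\le1.$$
Using $K^2=-1$ and then the Hodge index theorem, we get
$$2ra=-2r\operatorname{ch}_2+rK\cdot c_1\ \ge\ \frac34r^2-1-\left(c_1-\frac r2K\right)^2\ \ge\ \frac34r^2-1-\frac{d^2}{10}.$$
Since $d^2\ge1$, it follows that
$$q(V)\ge\frac{r^2}8+\frac{19}{20}d^2-\frac12>0.$$

(ii) By the remark above, a non-zero map $\mathcal O_X\to V$ or $V\to\omega_X$ would be an isomorphism. Hence $H^0(V)=H^2(V)=0$. So $\chi(V)\le0$, which means $a(V)\ge r(V)$. $\square$

### 6.5 Proof of Lemma 4.1

We argue by induction on $d(E)$, as in the proof of the Bogomolov inequality for tilt stability in [BMT]. Let $I$ be the set of $t>0$ for which $E$ is $\sigma_t$-semistable. It is the zero set of the non-negative convex function $\nu_t^+(E)-\nu_t(E)$. So it is a non-empty interval, closed in $(0,\infty)$.

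**Step 1.** *The lemma holds if $I$ is unbounded.*

Every non-zero subobject $F\subset E$ has $d(F)>0$. Letting $t\to\infty$, we find that $u(F)\ge u(E)$. Likewise, every quotient with $d>0$ has $u\le u(E)$.

If $r(E)=0$, then $q(E)=d(E)^2>0$.

Suppose that $r(E)>0$. Then every non-zero subobject has positive rank. So $H^{-1}(E)=0$, and $E$ is a torsion free sheaf. Its maximal destabilizing subsheaf $V_1$ is a subobject in $\mathcal A$, and $u(V_1)\ge u(E)$ means $\mu(V_1)\le\mu(E)$. Thus $E$ is $\mu$-semistable, and Lemma 3.2 (i) applies.

Suppose that $r(E)<0$. The quotient $H^0(E)$ has non-negative rank, so it must have $d=0$. Hence it has finite length, say $n$. Put $V:=H^{-1}(E)$, and let $V_1\subset V$ be the maximal destabilizing subsheaf. Then $V_1[1]$ is a subobject of $E$. So $\mu(V_1)<0$ and $1/\mu(V_1)\ge1/\mu(V)$, which gives $\mu(V_1)\le\mu(V)$. Thus $V$ is $\mu$-semistable, and by Lemma 3.2 (i),
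$$q(E)=q(V)+n\,r(V)\ge0.$$

**Step 2.** *The lemma holds if $I$ has a largest element $t_1$.*

For $t>0$ and $\nu\in\mathbb R$, put
$$J(t,\nu):=\left\{u\in\mathbb R\ \middle|\ \left(t+\tfrac14\right)u^2+\nu u\le1\right\}.$$
This is a compact interval whose end points depend continuously on $(t,\nu)$.

For $t>t_1$ the object $E$ is unstable, and its Harder–Narasimhan factors $F_j$ satisfy $0<d(F_j)<d(E)$. In particular, this case does not occur when $d(E)=1$. By the induction hypothesis and (4),
$$u(F_j)\in J(t,\nu_t(F_j)).$$
The number $u(E)$ is the average of the $u(F_j)$ with weights $d(F_j)$. The slopes $\nu_t(F_j)$ lie between $\nu_t^-(E)$ and $\nu_t^+(E)$, and both of these tend to $\nu_{t_1}(E)$ as $t\to t_1$. In the limit we obtain $u(E)\in J(t_1,\nu_{t_1}(E))$. By (4), this says that $q(E)\ge0$. $\square$
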